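\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\GG}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\MM}{\mathbb M}
\newcommand{\WW}{\mathbb W}
\newcommand{\Ha}{\mathcal H}
\newcommand{\TI}{T^{\rm I}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Short proofs on Pauls rectifiability]{Short proofs of Pauls unrectifiability and rectifiability for smooth hypersurfaces}
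\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Antonelli and Le Donne proved that a smooth non-characteristic hypersurface of a Carnot group need not be rectifiable in the sense of Pauls. We prove this statement using only density points and a covering argument. We then give a short proof of its strongest form, in which the hypersurface has Hausdorff dimension $12$, lies in a group of topological dimension $8$, has Carnot groups as tangents, and is also purely bi-Lipschitz homogeneous unrectifiable. Apart from textbook facts, that proof needs only Pansu's differentiability theorem. It uses no classification of Lie algebras, no area formula and no theory of intrinsic graphs. Finally, a contact flow gives their positive theorem for smooth hypersurfaces in Heisenberg groups, with bi-Lipschitz charts defined on open sets.
\end{abstract}

\maketitle
\tableofcontents

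\section{Introduction}

\textbf{State of the art:} Euclidean spaces are poor models for surfaces in Carnot groups. Ambrosio and Kirchheim \cite{AK00} showed that, for $k\geq2$, Lipschitz images of subsets of $\R^k$ in the first Heisenberg group $\HH^1$ are $\Ha^k$-null. Franchi, Serapioni and Serra Cassano \cite{FSSC01,FSSC03} based rectifiability on level sets of functions with continuous, nonzero horizontal gradient. Every smooth non-characteristic hypersurface is rectifiable in their sense. Pauls \cite{Pau04} used instead Lipschitz images of subsets of a Carnot group, and Cole and Pauls \cite{CP06} allowed subgroups of Carnot groups as models.

Antonelli and Le Donne \cite{ALD20} showed that the notions of \cite{FSSC03} and \cite{Pau04} differ. The tangent groups of their hypersurface run through the family 147E in Gong's classification \cite{Gon98}. Le Donne and Young \cite[Proposition 13]{LDY19} had used this family to build a sub-Riemannian manifold with varying tangents.

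In Heisenberg groups the known results are positive. Near a non-characteristic point, a $C^1$ surface in $\HH^1$ is bi-Lipschitz to an open subset of a vertical plane \cite{CP06,BV10}. For $n\geq 2$, it is deduced in \cite{ALD20} from the main theorem of \cite{LDY19} that smooth hypersurfaces in $\HH^n$ are covered, up to a null set, by countably many bi-Lipschitz images of subsets of $\HH^{n-1}\times\R$. Di Donato, F\"assler and Orponen \cite{DFO} extended this to surfaces with H\"older horizontal normal. Both proofs construct the maps on Cantor sets.

\medskip
\textbf{Results:} We give shorter proofs of the main theorems of \cite{ALD20}, whose statements we cite with the numbering of the October 2019 preprint. The definitions are in Sections \ref{sec:prel} and \ref{sec:rect}. The first result is \cite[Theorems 1.1 and 5.7]{ALD20}.

\begin{theorem}\label{thm:A}
Some Carnot group contains a $C^\infty$ non-characteristic hypersurface that is not Pauls Carnot rectifiable, and is even purely Pauls Carnot unrectifiable.
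\end{theorem}

The second is its full form, and contains \cite[Theorems 5.4, 5.7 and 5.12]{ALD20}.

\begin{theorem}\label{thm:B}
In a Carnot group of topological dimension $8$ there is a closed, analytic, non-characteristic, Ahlfors $12$-regular hypersurface $S$ with the following properties.
\begin{enumerate}
\item[(i)] At each point, the tangent group of $S$ is a Carnot group and is the unique Gromov--Hausdorff tangent. On every subset of positive $\Ha^{12}$-measure there are uncountably many tangent groups, no two of which are isomorphic or bi-Lipschitz equivalent.
\item[(ii)] $S$ is purely Pauls Carnot unrectifiable.
\item[(iii)] $S$ is purely bi-Lipschitz homogeneous unrectifiable.
\end{enumerate}
\end{theorem}

The third is \cite[Theorem 1.2]{ALD20}, improved so that the charts have open domains.

\begin{theorem}\label{thm:C}
Let $S\subseteq\HH^n$, $n\geq2$, be a $C^\infty$ hypersurface. Each non-characteristic point has a neighbourhood in $S$ that is bi-Lipschitz equivalent to an open subset of $\HH^{n-1}\times\R$. Countably many such neighbourhoods cover $S$ up to an $\Ha^{2n+1}$-null set.
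\end{theorem}

\textbf{Comments and ideas of the proofs:} Both statements about Lipschitz images come from one covering lemma: if almost all blow-ups of a Lipschitz map have null image, then so does the map (Lemma \ref{lem:sard}).

For Theorem \ref{thm:A}, the vertical plane in $\HH^1$ is already an example. It has Hausdorff dimension $3$, and the only Carnot group of that dimension is $\R^3$. After this observation one could quote \cite{AK00}, but we give a direct proof that needs no differentiability theorem. The plane is not a Carnot group and is its own tangent, so it does not give Theorem \ref{thm:B}.

For Theorem \ref{thm:B} we keep the hypersurface of \cite{ALD20}, and their idea that no isomorphism class of tangents should occupy positive measure. We shorten the proof in three places.
\begin{itemize}
\item We write the Lie algebra with triangular matrices and distinguish the tangent groups by the eigenvalues of a diagonal $3\times3$ matrix. This replaces the appeal to Gong's classification.
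\item The hypersurface is the preimage of a plane curve under a homomorphism that maps balls onto discs. Its measure, its null slices and its tangents can all be read from the curve. This replaces the intrinsic implicit function theorem, the measure estimates for intrinsic Lipschitz graphs, and Kozhevnikov's results on tangent cones.
\item The blow-up of a Lipschitz map into $S$ lies in the intersection of two homogeneous subgroups of dimension at most $12$. Unless they coincide, the covering lemma applies. This replaces the area formula.
\end{itemize}
The deduction of (iii) from (i) is that of \cite[Lemma 3.6]{ALD20}, and we include it in full.

For Theorem \ref{thm:C} we flatten $S$ by a contact diffeomorphism of the ambient space, which is automatically locally bi-Lipschitz. That this can be done is classical: it is the local contact equivalence of nonsingular first-order partial differential equations, which goes back to Lie. We prove it by Moser's path method \cite{Mos65}. We have not seen it applied to this rectifiability question. The argument uses smoothness and does not recover the results of \cite{DFO}.

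\medskip
\textbf{Structure of the paper:} Section \ref{sec:prel} lists the background we use. Section \ref{sec:rect} contains the notions of rectifiability and the covering lemma, and Section \ref{sec:alg} the algebra. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:main}, and Theorem \ref{thm:C} in Section \ref{sec:heis}. None of the three theorems is used in the proof of another.

\section{Preliminaries}\label{sec:prel}

\subsection{Carnot groups and hypersurfaces}
A metric space is \emph{Ahlfors $k$-regular} if it carries a Borel measure $\mu$ with $\mu(B(x,r))$ comparable to $r^k$, for all $x$ and all $r$ below the diameter. Then $\mu$ is comparable to the Hausdorff measure $\Ha^k$, and the Hausdorff dimension is $k$; see \cite[Chapter 8]{Hei01}.

A \emph{Carnot group} $\GG$ is a simply connected Lie group whose Lie algebra splits as $V_1\oplus\dots\oplus V_s$, with $[V_1,V_i]=V_{i+1}$ and $V_{s+1}=0$; see \cite{LD17}. We identify $\GG$ with its Lie algebra through the exponential map. The dilation $\delta_r$ multiplies $V_i$ by $r^i$. All left-invariant distances that scale by $r$ under $\delta_r$ are proper and mutually bi-Lipschitz equivalent. We use the Carnot--Carath\'eodory distance $d$ of a scalar product on $V_1$, and subsets carry the restricted distance.

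A \emph{homogeneous subgroup} $\WW$ is a dilation-invariant subalgebra. Lebesgue measure on $\WW$ is left-invariant, and $\delta_r$ multiplies it by $r^{q(\WW)}$, where
\[
q(\WW):=\sum_i i\dim(\WW\cap V_i).
\]
So $\WW$ is Ahlfors $q(\WW)$-regular. A proper homogeneous subgroup of $\WW$ has smaller $q$. A \emph{Carnot homomorphism} $L\colon\MM\to\GG$ is a Lie group homomorphism commuting with dilations. Rank--nullity in each layer gives
\begin{equation}\label{eq:rank}
q(L(\MM))=q(\MM)-q(\ker L).
\end{equation}

Let a smooth hypersurface $S$ be given near $p$ by $F=0$, with $dF\neq0$. The point $p$ is \emph{characteristic} if $XF(p)=0$ for every left-invariant field $X\in V_1$. Otherwise the \emph{tangent group} at $p$ is
\[
\TI_pS:=\{X\in V_1: XF(p)=0\}\oplus V_2\oplus\dots\oplus V_s.
\]

We use Pansu's theorem \cite{Pan89}, in the version for measurable domains \cite[Theorem 3.9]{Mag01}. It is needed only for Theorem \ref{thm:B}.

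\begin{theorem}[Pansu]\label{thm:pansu}
Let $\MM,\GG$ be Carnot groups, $U\subseteq\MM$ measurable, and $f\colon U\to\GG$ Lipschitz. For almost every $a\in U$ there is a Carnot homomorphism $L\colon\MM\to\GG$ with
\[
d\big(f(a)^{-1}f(b),L(a^{-1}b)\big)=o(d(a,b))\qquad\text{as }b\to a,\ b\in U.
\]
Moreover, bi-Lipschitz equivalent Carnot groups are isomorphic.
\end{theorem}

\subsection{Density points and metric tangents}\label{sub:tan}
Let $X$ be a proper metric space with a locally finite Borel measure $\mu$. Assume that $\mu$ is \emph{locally doubling}: near each point, $\mu(B(y,2r))\leq C\mu(B(y,r))$ holds uniformly for small $r$. A \emph{(Gromov--Hausdorff) tangent} of $X$ at $x$ is a complete pointed limit of $(X,d/r_j,x)$, where $r_j\to0$. We use three textbook facts.
\begin{itemize}
\item Almost every point of a closed subset of $X$ is a density point \cite[Section 3.4]{HKST15}.
\item Tangents exist at every point of the support of $\mu$, by Gromov's compactness theorem \cite[Section 8.1]{BBI01}.
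\item Uniformly bi-Lipschitz bijections between two convergent sequences of proper pointed spaces, preserving base points, subconverge to a bi-Lipschitz bijection of the limits. This is the Arzel\`a--Ascoli theorem; see \cite[Chapter 8]{DS97}.
\end{itemize}
The next lemma is also well known; compare \cite[Proposition 3.1]{LD11}.

\begin{lemma}\label{lem:density}
If $x$ is a density point of a closed set $U\subseteq X$, then $\dist(y,U)=o(d(x,y))$ as $y\to x$. Hence $U$ and $X$ have the same tangents at $x$, along the same scales.
\end{lemma}

\begin{proof}
Fix $\varepsilon\in(0,1)$ and let $r=d(x,y)$ be small. If $B(y,\varepsilon r)$ misses $U$, doubling gives
\[
\mu(B(x,2r)\setminus U)\geq\mu(B(y,\varepsilon r))\geq c_\varepsilon\mu(B(y,3r))\geq c_\varepsilon\mu(B(x,2r)),
\]
with $c_\varepsilon>0$ independent of $y$. At a density point this fails once $r$ is small enough.
\end{proof}

\section{Notions of rectifiability}\label{sec:rect}

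The two definitions below are those of \cite[Section 3]{ALD20}. In both, $S$ is a metric space of Hausdorff dimension $k$.

\begin{definition}
Consider Lipschitz maps $f\colon U\to S$, where $U$ is a subset of some Carnot group of Hausdorff dimension $k$, which may depend on $f$. The space $S$ is \emph{Pauls Carnot rectifiable} if countably many of their images cover $\Ha^k$-almost all of it. It is \emph{purely Pauls Carnot unrectifiable} if all their images are $\Ha^k$-null.
\end{definition}

\begin{definition}
Let $\mathcal T_k$ be the class of proper metric spaces $X$ of Hausdorff dimension $k$ such that $\Ha^k$ is locally finite and locally doubling, and all tangents of $X$, at all points, are mutually bi-Lipschitz equivalent. The space $S$ is \emph{purely bi-Lipschitz homogeneous unrectifiable} if $\Ha^k(f(U))=0$ whenever $U\subseteq X\in\mathcal T_k$ and $f\colon U\to S$ is a bi-Lipschitz embedding.
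\end{definition}

The class $\mathcal T_k$ contains every homogeneous subgroup $\WW$ with $q(\WW)=k$. When $\Ha^k(S)>0$, pure unrectifiability excludes rectifiability. When $S$ is complete, $f$ extends to the closure of $U$ with the same constants, so we always take $U$ closed.

Let $f\colon U\subseteq\MM\to\GG$ be a Lipschitz map between Carnot groups. For $a\in U$ put
\[
A_r(a):=\delta_{1/r}\big(f(a)^{-1}f(U\cap B(a,r))\big),\qquad
K(a):=\bigcap_{\rho>0}\ \overline{\bigcup_{0<r<\rho}A_r(a)}.
\]
Thus the \emph{blow-up set} $K(a)$ consists of the limits of sequences $v_j\in A_{r_j}(a)$ with $r_j\to0$. The following criterion is the usual covering argument behind Sard's lemma.

\begin{lemma}\label{lem:sard}
Let $k=q(\MM)$. If $\Ha^k(K(a))=0$ for almost every $a\in U$, then $\Ha^k(f(U))=0$.
\end{lemma}

\begin{proof}
Lipschitz maps send null sets to null sets. So it suffices to show that $f(E)$ is null when $E\subseteq U$ is bounded and $\Ha^k(K(a))=0$ for every $a\in E$. We use the Hausdorff content $\Ha^k_\infty$, which has the same null sets as $\Ha^k$.

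Fix $\varepsilon>0$ and $a\in E$. Cover $K(a)$ by open sets $O_i$ with $\sum_i(\diam O_i)^k<\varepsilon$. The sets $A_r(a)$ are uniformly bounded, so by compactness they lie in $\bigcup_iO_i$ for small $r$. Scaling back,
\[
\Ha^k_\infty\big(f(U\cap B(a,r))\big)\leq\varepsilon r^k\qquad\text{for all small }r.
\]
The $5r$-covering lemma gives disjoint balls $B(a_i,r_i)$, with $a_i\in E$ and $r_i<1$, such that the balls $B(a_i,5r_i)$ cover $E$ and satisfy this estimate. Comparing volumes, $\sum_i r_i^k\leq C$ with $C$ independent of $\varepsilon$. Hence $\Ha^k_\infty(f(E))\leq5^kC\varepsilon$, and $\varepsilon$ is arbitrary.
\end{proof}

\section{A Carnot algebra of triangular matrices and its hyperplanes}\label{sec:alg}

The strictly upper triangular $5\times5$ matrices form a stratified Lie algebra, in which the matrix unit $E_{ij}$ has degree $j-i$. Let $\mathfrak g$ be its quotient by the graded ideal spanned by $E_{15}$ and $E_{14}-E_{25}$. The layers of $\mathfrak g$ are
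\[
V_1=\langle E_{12},E_{23},E_{34},E_{45}\rangle,\qquad
V_2=\langle E_{13},E_{24},E_{35}\rangle,\qquad
V_3=\langle Z\rangle,
\]
where $Z:=E_{14}=E_{25}$. From now on $\GG$ is the corresponding Carnot group. It has topological dimension $8$, and $q(\GG)=13$. We declare the given basis of $V_1$ orthonormal, and write $x_i$ for the coefficient of $E_{i,i+1}$ in $x\in\GG$. The hyperplanes
\[
\WW_t:=\{x\in\GG:x_4=tx_1\},\qquad t\neq0,
\]
contain $[\mathfrak g,\mathfrak g]=V_2\oplus V_3$. So they are homogeneous subgroups, with $q(\WW_t)=12$.

\begin{proposition}\label{prop:alg}
Each $\WW_t$ is a Carnot group. For each $s\neq0$, at most six values of $t$ give a Lie group $\WW_t$ isomorphic to $\WW_s$.
\end{proposition}

\begin{proof}
Identify $\WW_t\cap V_1$ with $\R^3$ through the basis $e_1=E_{12}+tE_{45}$, $e_2=E_{23}$, $e_3=E_{34}$. The brackets
\[
[e_2,e_3]=E_{24},\qquad[e_3,e_1]=tE_{35},\qquad[e_1,e_2]=E_{13}
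\]
span $V_2$. For $u=\sum_iu_ie_i$ we have
\[
[u,E_{24}]=(1-t)u_1Z,\qquad[u,tE_{35}]=tu_2Z,\qquad[u,E_{13}]=-u_3Z.
\]
Thus $\WW_t$ is generated by its first layer. The two displays also give, for $u,v,w\in\R^3$,
\begin{equation}\label{eq:triple}
[u,[v,w]]=\langle D_tu,v\times w\rangle Z=\det(D_tu,v,w)\,Z,\qquad D_t:=\diag(1-t,\,t,\,-1).
\end{equation}

A Lie algebra isomorphism $\WW_s\to\WW_t$ induces a map $P\in GL_3(\R)$ between the abelianizations. It multiplies $Z$ by some $c\neq0$, because the triple brackets span $\R Z$. Since the step is $3$, a triple bracket depends only on the classes of its arguments in the abelianization. So \eqref{eq:triple} yields
\[
c\det(D_su,v,w)=\det(D_tPu,Pv,Pw)=\det P\cdot\det(P^{-1}D_tPu,v,w)
\]
for all $u,v,w$. Hence $D_t$ is conjugate to a nonzero multiple of $D_s$. As $t$ and $-1$ are eigenvalues of $D_t$, the number $-t$ is a quotient of two of the three diagonal entries of $D_s$.
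\end{proof}

\section{Main results}\label{sec:main}

\subsection{The vertical plane}
We use exponential coordinates $(x,y,z)$ on $\HH^1$, with $z$ in the second layer.

\begin{proof}[Proof of Theorem \ref{thm:A}]
The plane $N=\{x=0\}\subseteq\HH^1$ is non-characteristic. It is a homogeneous subgroup with $q(N)=3$, so it has Hausdorff dimension $3$ and $\Ha^3(N)>0$. A nonabelian Carnot group has $\dim V_1\geq2$ and $\dim V_2\geq1$, hence $q\geq4$. It therefore suffices to prove that $\Ha^3(f(U))=0$ for closed $U\subseteq\R^3$ and Lipschitz $f\colon U\to N$.

Let $\zeta$ be the $z$-coordinate of $f$. The group law of $N$ is addition and $z$ has degree $2$, so
\[
|\zeta(a)-\zeta(b)|\leq C|a-b|^2\qquad\text{for }a,b\in U.
\]
Fix a density point $a$ of $U$ and an integer $m\geq1$. Take $b\in U$, put $\rho=|a-b|$, and cut the segment $[a,b]$ into $m$ equal parts. If $\rho$ is small, Lemma \ref{lem:density} lets us move each interior division point into $U$ by at most $\rho/m$. This gives a chain in $U$ from $a$ to $b$ with $m$ steps, each of length at most $3\rho/m$. Therefore
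\[
|\zeta(a)-\zeta(b)|\leq mC(3\rho/m)^2=9C\rho^2/m.
\]
As $m$ is arbitrary, $\zeta(b)-\zeta(a)=o(|a-b|^2)$. So $K(a)$ lies in the horizontal line $\{x=z=0\}$, which is $\Ha^3$-null. Lemma \ref{lem:sard} concludes the proof.
\end{proof}

\subsection{A hypersurface with Carnot tangents}
Let $\GG$ be the group of Section \ref{sec:alg}, and let $\pi\colon\GG\to\R^2$ be the Carnot homomorphism $\pi(x)=(x_1,x_4)$. Define
\[
\Gamma:=\{(s,s+s^3/3):s\in\R\},\qquad S:=\pi^{-1}(\Gamma)=\{x_4-x_1-x_1^3/3=0\}.
\]
On functions of $x_1,\dots,x_4$, the left-invariant field $E_{i,i+1}$ acts as $\partial_{x_i}$. So $S$ is a closed analytic non-characteristic hypersurface, and
\begin{equation}\label{eq:tangent}
\TI_pS=\WW_{1+p_1^2}\qquad\text{for }p\in S.
\end{equation}

\begin{remark}
This is the hypersurface of \cite[Remark 5.3]{ALD20}. The basis $X_0,\dots,X_7$ used there corresponds to $-E_{45}$, $E_{34}$, $E_{12}+E_{45}$, $E_{23}$, $E_{35}$, $E_{13}$, $E_{24}$, $Z$.
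\end{remark}

\begin{proposition}\label{prop:S}
The hypersurface $S$ has the following properties.
\begin{enumerate}
\item[(a)] It is Ahlfors $12$-regular.
\item[(b)] For $p\in S$, we have $\dist(\cdot,\delta_{1/r}(p^{-1}S))\to\dist(\cdot,\TI_pS)$ locally uniformly as $r\to0$. In particular, $\TI_pS$ is the unique Gromov--Hausdorff tangent of $S$ at $p$.
\item[(c)] For every Lie group $\MM$, the set $S_\MM:=\{p\in S:\TI_pS\cong\MM\}$ is $\Ha^{12}$-null.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $\pi$ is $1$-Lipschitz. A segment in $\R^2$ starting at $\pi(p)$ lifts to a horizontal segment of the same length starting at $p$, with direction in $\langle E_{12},E_{45}\rangle$. Hence
\begin{equation}\label{eq:submetry}
\dist(p,\pi^{-1}(A))=\dist(\pi(p),A)\qquad\text{for }p\in\GG,\ A\subseteq\R^2.
\end{equation}
The fibres of $\pi$ are left cosets of $\ker\pi$. So they are isometric to $\ker\pi$, which is Ahlfors $11$-regular.

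(a) Consider the Borel measure $\mu(E):=\int_\Gamma\Ha^{11}(E\cap\pi^{-1}(w))\,d\Ha^1(w)$ on $S$, and let $p\in S$. By \eqref{eq:submetry}, the ball $B(p,r)$ meets the fibre over $w$ only if $|w-\pi(p)|<r$. The intersection lies in a ball of radius $2r$ of that fibre. If $|w-\pi(p)|<r/2$, it contains a ball of radius $r/2$ of the fibre. Since $\Gamma$ is the graph of an increasing function, its length in a disc of radius $r$ centred on it is between $r$ and $4r$. Thus $\mu(B(p,r))$ is comparable to $r^{12}$.

(b) The sets $(\Gamma-\pi(p))/r$ converge locally to the line $\ell$ through $0$ of slope $1+p_1^2$. We have $\delta_{1/r}(p^{-1}S)=\pi^{-1}((\Gamma-\pi(p))/r)$ and $\TI_pS=\pi^{-1}(\ell)$, so \eqref{eq:submetry} gives the convergence. The last assertion follows because $(S,d/r,p)$ is isometric to $(\delta_{1/r}(p^{-1}S),d,0)$.

(c) By \eqref{eq:tangent} and Proposition \ref{prop:alg}, the coordinate $p_1$ takes finitely many values on $S_\MM$. So $S_\MM$ lies in finitely many fibres of $\pi$, each of Hausdorff dimension $11$.
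\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Ahlfors regularity is Proposition \ref{prop:S}(a).

(i) The first assertion follows from \eqref{eq:tangent} and Propositions \ref{prop:alg} and \ref{prop:S}(b). By Proposition \ref{prop:S}(c), a set on which only countably many isomorphism classes of tangent groups occur is null. Distinct classes are not bi-Lipschitz equivalent, by Theorem \ref{thm:pansu}.

(ii) Let $\MM$ be a Carnot group with $q(\MM)=12$, let $U\subseteq\MM$ be closed, and let $f\colon U\to S$ be Lipschitz. The set $S_\MM$ is null, and it is closed because it is a finite union of fibres. After removing $f^{-1}(S_\MM)$, we may thus assume that $U$ is Borel and that $f(U)$ misses $S_\MM$.

Let $a\in U$ be a point at which $f$ has a differential $L$ as in Theorem \ref{thm:pansu}, and put $p=f(a)$. Differentiability gives $K(a)\subseteq L(\MM)$. Since $A_r(a)\subseteq\delta_{1/r}(p^{-1}S)$, Proposition \ref{prop:S}(b) gives $K(a)\subseteq\TI_pS$. So $K(a)$ lies in the homogeneous subgroup
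\[
\WW:=L(\MM)\cap\TI_pS.
\]
Both $L(\MM)$ and $\TI_pS$ have $q\leq12$. If $q(\WW)=12$, then both equal $\WW$, and $L$ is injective by \eqref{eq:rank}. This would mean $p\in S_\MM$, which we have excluded. Hence $q(\WW)\leq11$ and $\Ha^{12}(K(a))=0$. By Lemma \ref{lem:sard}, $\Ha^{12}(f(U))=0$.

(iii) Let $X\in\mathcal T_{12}$, let $U\subseteq X$ be closed, and let $f\colon U\to S$ be a bi-Lipschitz embedding. Then $f(U)$ is closed. Since $f$ preserves null sets, almost every $p\in f(U)$ is both a density point of $f(U)$ in $S$ and the image of a density point $a$ of $U$ in $X$.

For such $p$, choose scales along which $X$ has a tangent $Y$ at $a$. By Lemma \ref{lem:density} and Proposition \ref{prop:S}(b), along these scales $U$ converges to $Y$ and $f(U)$ converges to $\TI_pS$. By Arzel\`a--Ascoli, $\TI_pS$ is bi-Lipschitz equivalent to $Y$. As $X\in\mathcal T_{12}$, the Carnot groups $\TI_pS$ at all these points are mutually bi-Lipschitz equivalent. They are therefore isomorphic, and Proposition \ref{prop:S}(c) gives $\Ha^{12}(f(U))=0$.
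\end{proof}

\section{Bi-Lipschitz charts for $C^\infty$ hypersurfaces in Heisenberg groups}\label{sec:heis}

On $\HH^n$ we use coordinates $(x,y,z)\in\R^n\times\R^n\times\R$ and the left-invariant fields
\[
X_i=\partial_{x_i}-\tfrac12y_i\partial_z,\qquad Y_i=\partial_{y_i}+\tfrac12x_i\partial_z,\qquad T=\partial_z=[X_i,Y_i].
\]
The fields $X_i,Y_i$ are an orthonormal horizontal frame, and $\nabla_HF:=(X_iF,Y_iF)_i$. The subgroup $\WW:=\{x_1=0\}$ is isomorphic to $\HH^{n-1}\times\R$, with $Y_1$ spanning the second factor. The restriction of $d$ to $\WW$ is left-invariant and homogeneous, so this identification is bi-Lipschitz.

\subsection{Flattening by a contact flow}
We recall the classical description of contact vector fields \cite{Lib59}. For a smooth function $h$ put
\[
R_h:=\sum_i\big((Y_ih)X_i-(X_ih)Y_i\big),\qquad\xi_h:=hT+R_h.
\]
The $T$-components of $[X_j,\xi_h]$ and $[Y_j,\xi_h]$ are $X_jh-X_jh=0$ and $Y_jh-Y_jh=0$. So if $\theta$ is a $1$-form whose kernel is the horizontal bundle, the Lie derivative of $\theta$ along $\xi_h$ is a multiple of $\theta$. For the flow $\Phi_s$ of a time-dependent field $\xi_{h_s}$, it follows that $\frac{d}{ds}\Phi_s^*\theta$ is a multiple of $\Phi_s^*\theta$. Hence $\Phi_s$ preserves the horizontal bundle. Also, since $R_hF=-R_Fh$,
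\begin{equation}\label{eq:xi}
\xi_hF=(TF)h-R_Fh.
\end{equation}

\begin{proposition}\label{prop:flat}
Let $F$ be smooth near $p\in\HH^n$, with $F(p)=0$ and $\nabla_HF(p)\neq0$. There is a smooth diffeomorphism $\Phi$ from a neighbourhood $\Omega$ of $0$ onto a neighbourhood of $p$ that is bi-Lipschitz for $d$ and maps $\Omega\cap\WW$ onto $\Phi(\Omega)\cap\{F=0\}$.
\end{proposition}

\begin{proof}
Left translations and unitary transformations of $x+iy$ are smooth isometries. Using them and multiplying $F$ by a constant, we may assume that $p=0$ and $\nabla_HF(0)=\nabla_Hx_1$. Put $F_s:=(1-s)x_1+sF$. For every $s$ the vector $R_{F_s}(0)=-\partial_{y_1}$ is transverse to $\{y_1=0\}$. Consider the problem
\begin{equation}\label{eq:ode}
R_{F_s}h_s=(TF_s)h_s+F-x_1,\qquad h_s=0\ \text{ on }\{y_1=0\}.
\end{equation}
This is a linear ordinary differential equation along the integral curves of $R_{F_s}$. By transversality and compactness of $[0,1]$, it has a solution for all $s\in[0,1]$ on a fixed neighbourhood of $0$, jointly smooth in $s$ and the point.

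At the origin, $h_s$ vanishes together with its derivatives along $\{y_1=0\}$, and $R_{F_s}h_s(0)=0$ by \eqref{eq:ode}. So $dh_s(0)=0$, and $\xi_{h_s}(0)=0$. The flow $\Phi_s$ of $\xi_{h_s}$ therefore fixes $0$, and exists near $0$ up to time $1$. By \eqref{eq:xi} and \eqref{eq:ode},
\[
\frac{d}{ds}(F_s\circ\Phi_s)=(F-x_1+\xi_{h_s}F_s)\circ\Phi_s=0.
\]
Thus $\Phi:=\Phi_1$ satisfies $F\circ\Phi=x_1$.

Both $\Phi$ and $\Phi^{-1}$ are smooth and preserve the horizontal bundle. So on a compact neighbourhood of $0$ they stretch the length of horizontal curves by a bounded factor. Geodesics between points close enough to $0$ stay in that neighbourhood. Hence both maps are Lipschitz near $0$.
\end{proof}

\subsection{Rectifiability}
It remains to discard the characteristic points. Balogh \cite{Bal03} proved that they form a null set. For smooth hypersurfaces this also follows from Proposition \ref{prop:flat}, as the next proof shows.

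\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\Sigma$ be the characteristic set of $S$. Proposition \ref{prop:flat} gives a chart at every point of $S\setminus\Sigma$, and countably many of these cover $S\setminus\Sigma$. It remains to show that $\Sigma$ is $\Ha^{2n+1}$-null near each $p\in\Sigma$.

Write $S=\{F=0\}$ near $p$, with $dF\neq0$. Since $\nabla_HF(p)=0$, we have
\[
X_1Y_1F(p)-Y_1X_1F(p)=TF(p)\neq0.
\]
So one of the functions $G=X_1F$ and $G=Y_1F$ satisfies $\nabla_HG(p)\neq0$. Near $p$ the set $\Sigma$ lies in $\{F=G=0\}$. The nonzero form $dF(p)$ annihilates the horizontal space and $dG(p)$ does not, so they are independent. Thus, near $p$, the set $\{F=G=0\}$ is a smooth hypersurface of $\{G=0\}$.

Apply Proposition \ref{prop:flat} to $G$. Near $p$, the set $\Sigma$ then lies in the bi-Lipschitz image of a smooth hypersurface of $\WW$. Such a hypersurface is Lebesgue-null in $\WW$. As $q(\WW)=2n+1$, it is $\Ha^{2n+1}$-null.
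\end{proof}

\end{document}
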